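# A short proof of the strong half-space theorem for mean curvature one surfaces in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessa, Cruz and Pessoa proved that a complete mean curvature one surface $M\subset\mathbb H^3$ of bounded curvature cannot lie on the mean convex side of a proper mean curvature one surface $N$, unless $N$ is a horosphere. We derive this from one Laplacian computation and the minimum principle on the unit disc, without constructing a stable surface or quoting an earlier half-space theorem. The proof shows that $M$ is a horosphere too. The same Liouville lemma gives their Frankel-type theorem for $\operatorname{Ric}>-2$.

## 1. Introduction

Surfaces are connected, immersed and without boundary. A *1-surface* is a surface whose mean curvature vector (half the trace of the second fundamental form) has length one. We use this vector as the unit normal. *Bounded curvature* means bounded Gauss curvature.

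Let $N$ be a properly immersed 1-surface. As in [3], a component $\Omega$ of its complement is *mean convex* if the mean curvature vector of $N$ points into $\Omega$ along $\partial\Omega$. We use this only in the following form.

> **(MC)** If an embedded open geodesic ball in $\Omega$ has a point of $N$ on its boundary, then some sheet of $N$ through that point has its mean curvature vector pointing into the ball.

**Theorem A.** *Let $N$ be a properly immersed 1-surface in $\mathbb H^3$, and let $M$ be a complete 1-surface of bounded curvature lying in a mean convex component $\Omega$ of $\mathbb H^3\setminus N$. Then $M$ and $N$ are parallel horospheres.*

The assertion about $N$ is the half-space theorem of Bessa, Cruz and Pessoa [3, Theorem 1.7]. We also reprove their other intersection theorem for surfaces of bounded curvature [3, Theorem 1.1].

**Theorem B.** *Let $P$ be a complete three-manifold with $\operatorname{Ric}>-2$, and let $N$ be a compact 1-surface in $P$. No complete 1-surface $M$ of bounded curvature lies in a mean convex component $\Omega$ of $P\setminus N$.*

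### Previous results

The models for minimal surfaces in $\mathbb R^3$ are due to Xavier [14], Hoffman–Meeks [10] and Bessa–Jorge–Oliveira [2]. In $\mathbb H^3$, the case of a horosphere and a proper surface is due to Rodríguez–Rosenberg [13] and Mazet [11].

To my knowledge, the only previous proof of [3, Theorem 1.7] is the original one. It has five steps:

1. construct complete limit leaves of $M$ and prove a stability theorem for them;
2. minimize area minus twice volume between $N$ and a tube around $\overline M$, using compactness and regularity from geometric measure theory;
3. use area and curvature estimates to obtain a complete stable 1-surface;
4. identify it as a horosphere by the classification of stable surfaces [12];
5. apply Mazet's half-space theorem [11].

Direct arguments with the distance function are known when $M$ is assumed parabolic [3, 9]. Recently Colding and Minicozzi [6] showed that the square root of the distance to a proper minimal surface in $\mathbb R^3$ is superharmonic on any disjoint minimal surface. Taking the latter to be a plane, they recover the Hoffman–Meeks half-space theorem. In Theorem A, however, parabolicity is not given.

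### What is new

The proof of Theorem A uses none of steps 1–5. It measures the distance to $N$ from a *parallel surface* of $M$. This puts the Gauss curvature of $M$ into the differential inequality with a favourable sign, and a short Liouville lemma then replaces parabolicity.

The conclusion that $M$ is a horosphere is not in [3]. It includes a hyperbolic analogue of Xavier's theorem: a complete 1-surface of bounded curvature inside a horoball is a horosphere.

The use of tangent balls and a two-point function follows the spirit of Andrews [1] and Brendle [4]. The Liouville lemma is a variant of the theorem of Fischer-Colbrie and Schoen on $\Delta-aK$ [7], with the inequality required only where the function is small. Exploiting a curvature bound on the uniformizing disc goes back to Xavier [14].

### Standard tools

Besides uniformization, elementary facts on superharmonic functions, and the real analyticity of 1-surfaces in $\mathbb H^3$, we use two classical facts.

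- **Yau's Schwarz lemma** [15]. If $\lambda^2|dz|^2$ is a complete metric on the unit disc with curvature at least $-k^2$, where $k>0$, then $k\lambda\ge 2/(1-|z|^2)$.
- **Uniform graphs.** Near each of its points, a complete surface with bounded second fundamental form is a graph over a tangent disc of uniform radius, with uniform $C^2$ bounds. This holds in $\mathbb H^3$ and in compact regions of any three-manifold.

For a continuous function $v$, an inequality $\Delta v\le F(x,v,\nabla v)$ is meant in the barrier sense of Calabi [5]. That is, near each point $x$ there is a smooth $\varphi\ge v$ with $\varphi(x)=v(x)$ which satisfies the inequality at $x$. The chain rule applies to increasing functions of $v$, and $\Delta v\le0$ implies that $v$ is superharmonic. We write $K_-=\min(K,0)$.

## 2. A Liouville lemma

**Lemma.** *Let $M$ be a complete surface with Gauss curvature $K$ bounded below. Let $v\ge0$ be continuous with $\inf v=0$. Suppose that, for some $a>1$ and $C,\varepsilon>0$,*
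$$\Delta v\le aK_-v+C|\nabla v|^2\qquad\text{on }U=\{v<\varepsilon\}.$$
*Then $v\equiv0$.*

*Proof.* Fix $\alpha\in(1,a)$. Decrease $\varepsilon$ so that $aCse^{-Cs}\ge\alpha(1-e^{-Cs})$ for $0\le s\le\varepsilon$. Then $u=1-e^{-C\min(v,\varepsilon)}$ satisfies
$$\Delta u\le\alpha K_-u\le0\qquad\text{on }U.$$
Outside $U$, the function $u$ equals its upper bound $m=1-e^{-C\varepsilon}$. Hence $u$ is superharmonic on all of $M$.

Suppose $u\not\equiv0$. Then $u$ is positive and nonconstant. Lifting to the universal cover, we may therefore assume that $M$ is the unit disc with a complete metric $\lambda^2|dz|^2$. For some $c>0$,
$$u\ge c(1-|z|),\qquad \lambda\ge\frac{c}{1-|z|}.$$
The first bound follows by comparing $u$ with a multiple of $\log(1/|z|)$ on $\frac12<|z|<1$. The second is Yau's Schwarz lemma. Since $\alpha>1$, the function
$$\psi=\log\big(u\lambda^\alpha/c^{1+\alpha}\big)$$
is nonnegative and tends to $+\infty$ as $|z|\to1$. Since $\Delta\log\lambda=-K$, we have $\Delta\psi\le\alpha K_--\alpha K\le0$ on $U$.

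For small $\eta>0$, the open set $E=\{u+\eta\psi<m\}$ is nonempty, because $\inf u=0$. It lies in $U$ and is relatively compact in the disc. But $u+\eta\psi$ is superharmonic on $E$ and equals $m$ on $\partial E$. This contradicts the minimum principle. ∎

## 3. Proof of Theorem A

Let $X:M\to\mathbb H^3$ and $Y:N\to\mathbb H^3$ be the immersions, with mean curvature vectors $\nu$ and $n$. Write the shape operator of $M$ as $I+A_0$, with $A_0$ trace free. The Gauss equation reads $|A_0|^2=-2K$. Thus $K\le0$ and $A_0$ is bounded.

### Step 1. Tangent balls of a fixed radius

*There is $R>0$ such that, for every $x\in M$, the closed ball of radius $R$ about $\exp_{X(x)}(R\nu)$ lies in $\Omega$.*

Use the Poincaré ball model, with $X(x)$ at the origin and $\nu(x)$ pointing up. Near $x$, the surface $M$ is the graph of a function $f$ on a disc $|w|\le r$, with $f(0)=0$, $Df(0)=0$ and $|D^2f|\le\Lambda$. Here $r$ and $\Lambda$ do not depend on $x$. Consider the lenses
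$$L_s=\{(w,z):\ |w|\le r,\ \ f(w)\le z\le f(w)+s(r^2-|w|^2)\}.$$
The graph of $f$ has upward mean curvature $1$. So there is $s_0>0$, independent of $x$, such that the upper face of $L_s$ has positive upward mean curvature for $0\le s\le s_0$.

Suppose $L_{s_0}$ meets the closed set $N$, and let $s$ be the least value for which $L_s$ does. Since $L_0\subset\Omega$, we have $s>0$, the interior of $L_s$ lies in $\Omega$, and the contact occurs on the upper face at a point with $|w|<r$. By (MC), some sheet of $N$ has upward mean curvature $-1$ there. This is impossible, because that sheet touches the upper face from above.

Hence $L_{s_0}\subset\Omega$. This lens contains a closed Euclidean ball of fixed radius tangent to $M$ at the origin. Such a ball is also a hyperbolic ball, which proves the claim. The claim remains true if $R$ is decreased.

### Step 2. The distance from the centres to $N$

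Now use the hyperboloid model in $\mathbb R^{3,1}$, where $\cosh\operatorname{dist}(p,q)=-\langle p,q\rangle$. We regard tangent planes as subspaces of $\mathbb R^{3,1}$. The Gauss–Weingarten and Codazzi equations give
$$\Delta X=2(X+\nu),\qquad \Delta\nu=-2(X+\nu)+2K\nu,\qquad \Delta_NY=2(Y+n).$$
The centre of the ball in Step 1 is $Z=\cosh R\,X+\sinh R\,\nu$. Put $\mu=\sinh R\,X+\cosh R\,\nu$, so that $T_Z\mathbb H^3=T_xM\oplus\mathbb R\mu$ orthogonally. Then
$$dZ=B:=e^{-R}I-\sinh R\,A_0,\qquad \Delta Z=2e^{-R}(X+\nu)+2K\sinh R\,\nu .$$
Fix $R$ so small that, everywhere on $M$,
$$B\ge\tfrac12I,\qquad \beta:=\langle\Delta Z,\mu\rangle=2e^{-2R}+K\sinh2R>0 .$$

Define $\rho=\operatorname{dist}(Z,N)$ and $t=\rho-R$ on $M$. By Step 1, $t>0$. We construct an upper barrier for $\rho$ at a given point $x$.

Choose $y\in N$ nearest to $Z=Z(x)$, and write $Y=Y(y)$. By (MC), we may choose $y$ so that $Z=\cosh\rho\,Y+\sinh\rho\,n$. Choose an orthonormal basis $e_1,e_2$ of $T_xM$ and an angle $\theta$ such that
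$$Y=\cosh\rho\,Z+\sinh\rho\,(\sin\theta\,e_2-\cos\theta\,\mu).$$
Equivalently,
$$Y=\cosh t\,X-\sinh t\,\nu+\sinh\rho\,\big((1-\cos\theta)\mu+\sin\theta\,e_2\big).\tag{1}$$
The plane $T_yN=\{Y,Z\}^\perp$ has the orthonormal basis
$$f_1=e_1,\qquad f_2=\pm(\cos\theta\,e_2+\sin\theta\,\mu),$$
where we choose the sign so that $\langle e_2,f_2\rangle=|\cos\theta|$.

In normal coordinates $w$ at $x$, with $t=t(x)$ held fixed, define $\varphi>0$ by
$$\cosh\varphi(w)=-\Big\langle Z\big(\exp^M_x\textstyle\sum w_ie_i\big),\ Y\big(\exp^N_y\,e^{t}\sum w_if_i\big)\Big\rangle .$$
This is the distance from $Z$ to a particular point of $N$. So $\varphi$ is smooth near $x$, and $\varphi\ge\rho$ with equality at $x$.

Differentiating once at $x$ gives $\nabla\varphi=-\sin\theta\,Be_2$. With $B_{22}=\langle Be_2,e_2\rangle\ge\frac12$, it follows that
$$(1-|\cos\theta|)B_{22}\le 2\sin^2\theta\,B_{22}^2\le2|\nabla\varphi|^2.\tag{2}$$
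Differentiating twice shows that $\Delta\cosh\varphi$ at $x$ is the sum of three terms. By (1) and $\operatorname{tr}B=2e^{-R}$, they are
$$\begin{aligned}
-\langle\Delta Z,Y\rangle&=2e^{t-R}+2K\sinh R\sinh t-\beta(1-\cos\theta)\sinh\rho,\\
-2e^t\textstyle\sum_i\langle Be_i,f_i\rangle&=-4e^{t-R}+2e^t(1-|\cos\theta|)B_{22},\\
-e^{2t}\langle Z,\Delta_NY\rangle&=2e^{2t-\rho}=2e^{t-R}.
\end{aligned}$$
The multiples of $e^{t-R}$ cancel. Using (2), together with $\sinh\rho\,\Delta\varphi\le\Delta\cosh\varphi$ and $\sinh\rho\ge e^t\sinh R$, we obtain at $x$
$$\Delta\varphi\le2K\,h(t)-\beta(1-\cos\theta)+\frac4{\sinh R}|\nabla\varphi|^2,\qquad h(t)=\frac{\sinh R\,\sinh t}{\sinh(R+t)}.\tag{3}$$

### Step 3. Conclusion

Let $t_0=\inf t\ge0$ and $v=t-t_0$. The function $h$ is increasing, with $h(0)=0$ and $h'(0)=1$. So $h(t)\ge h(v)\ge\frac34v$ where $v$ is small. There, since $K\le0$, inequality (3) gives
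$$\Delta v\le\tfrac32Kv+\frac4{\sinh R}|\nabla v|^2 .$$
By the Lemma, $t\equiv t_0$.

Each barrier $\varphi$ therefore has a local minimum at its point $x$, so $\nabla\varphi=0$ and $\Delta\varphi\ge0$ there. Now (3) forces $K=0$ and $\cos\theta=1$ at every $x$.

Since $K=0$, we have $A_0=0$, so the null vector $G=X+\nu$ is constant. By completeness, $X(M)$ is the horosphere $\{\langle p,G\rangle=-1\}$.

Since $\cos\theta=1$, equation (1) shows that $Y(N)$ contains all the points $\cosh t_0\,X-\sinh t_0\,\nu$. These form the parallel horosphere $\{\langle p,G\rangle=-e^{t_0}\}$. The real analytic function $\langle Y,G\rangle+e^{t_0}$ on the connected surface $N$ thus vanishes on a set of positive area, and hence everywhere. So $Y(N)$ is this horosphere. ∎

## 4. Proof of Theorem B

Here the strict Ricci bound lets us work with the distance from $M$ itself. Suppose $M\subset\Omega$. Let $d=\operatorname{dist}(\cdot,N)$, let $t=d|_M>0$, and let $t_0=\inf t$.

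The set $\{d\le t_0+1\}$ is compact, so the Gauss equation bounds the second fundamental form of $M$ there. Uniform graphs and interior elliptic estimates give the following.

> $(*)$ If $t(x_k)\to t_0$, then along a subsequence small discs of fixed radius about $x_k$ converge in $C^2$ to a 1-surface $\Sigma$, and their centres converge to a point $p\in\Sigma$.

**Step 1: $t_0=0$.** This is Frankel's argument [8]. Suppose $t_0>0$, and take $\Sigma$ and $p$ from $(*)$. A shortest geodesic $\gamma:[0,t_0]\to P$ from $N$ to $p$ realizes the distance from $N$ to $\Sigma$. By (MC), $\gamma'(0)$ is the mean curvature vector $n$ of a sheet of $N$.

Let $E_1,E_2$ be parallel orthonormal normal fields along $\gamma$. Summing the second variation of length over the fields $e^{-s}E_i$ gives
$$0\le\int_0^{t_0}e^{-2s}\big(2-\operatorname{Ric}(\gamma',\gamma')\big)ds-2+2e^{-2t_0}=-\int_0^{t_0}e^{-2s}\big(2+\operatorname{Ric}(\gamma',\gamma')\big)ds<0,$$
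a contradiction.

**Step 2: an inequality near $N$.** Let $A_N$ be the shape operator of $N$, and put $Q=|A_N|^2+\operatorname{Ric}(n,n)$. Then $Q>0$, since $|A_N|^2\ge2$. For an orthonormal tangent basis $f_1,f_2$, the Gauss equation gives
$$Q+2K_N=4+\operatorname{Ric}(f_1,f_1)+\operatorname{Ric}(f_2,f_2)>0.$$
By compactness, $Q\ge2b-2(K_N)_-$ for some constant $b>0$.

Let $\delta$ be the signed distance to a small sheet of $N$, positive on the side of $n$. At a point with foot point $y$, the Riccati equation gives
$$\Delta_P\delta=-2-Q(y)\delta+O(\delta^2),$$
uniformly in $y\in N$. Write $D$ for the ambient derivative. On any 1-surface, with normal $\nu$,
$$\Delta\delta=\Delta_P\delta-D^2\delta(\nu,\nu)+2\langle\nu,D\delta\rangle .$$
The Hessian $D^2\delta$ is bounded and annihilates $D\delta$. The component of $\nu$ orthogonal to $D\delta$ has length $|\nabla\delta|$. Hence, for small $\delta\ge0$ and a uniform constant $C$,
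$$\Delta\delta\le\big(2(K_N(y))_--b\big)\delta+C|\nabla\delta|^2.\tag{4}$$

**Step 3: conclusion.** For $x\in M$ with $t(x)$ small, (MC) provides a nearest point $y(x)\in N$ whose sheet has $x$ on its positive side. The corresponding $\delta$ is an upper barrier for $t$ at $x$.

We claim that $K(x)-K_N(y(x))\to0$ as $t(x)\to0$. Given a sequence with $t(x_k)\to0$, pass to a subsequence for which $(*)$ holds and $y(x_k)\to y$. The discs miss the sheet through $y$, and their centres lie on its positive side. So, after shrinking $\Sigma$, the signed distance to this sheet satisfies $\delta\ge0$ on $\Sigma$ and $\delta(p)=0$.

By (4), $1-e^{-C\delta}$ is superharmonic on $\Sigma$, so it vanishes identically. Thus $\Sigma$ lies in the sheet, and $K(x_k)\to K_N(y)$. This proves the claim.

The claim and (4) give $\Delta t\le2K_-t+C|\nabla t|^2$ where $t$ is small. By the Lemma, $t\equiv0$, contradicting $t>0$. ∎
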